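\documentclass[leqno,12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\pe}{\preccurlyeq}

\title{The embedding problem for semimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule\vspace{.7em}
\noindent\textbf{Abstract.} In this paper we determine the semirings whose semimodules have enough injectives with respect to short exact sequences. A semimodule is \emph{i-injective} if its contravariant hom-functor sends normal monomorphisms to surjections, and \emph{e-injective} if it sends them to normal epimorphisms. For an arbitrary semiring $S$, we prove that every semimodule embeds in an e-injective one if and only if every semimodule is a normal subobject of an i-injective one, if and only if $1=2u+c$ for some $u,c\in S$ with $u+c$ in the zeroid of $S$. This solves the Embedding Problem for e-injective semimodules. We also prove that every semimodule has an e-injective resolution if and only if $1$ is the sum of an additively invertible element and an element of the zeroid. The constructions rest on the prenormality of the category of commutative monoids. In the last part we treat arbitrary embeddings into i-injective semimodules, where we obtain a full answer for finite semirings and for commutative monoids.
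\vspace{.7em}\hrule

\tableofcontents
\bigskip\hrule

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A module $J$ over a ring is injective when maps into $J$ extend along monomorphisms or, equivalently, when $\Hom(-,J)$ preserves short exact sequences. Every module is a kernel of a map out of such a $J$, and injective resolutions are built by repeating this step. Over a semiring, the two descriptions of injectivity come apart. The first leads to the categorical notion, for which enough injectives exist over additively idempotent semirings (\cite{WANG}) and, more generally, over additively regular ones (\cite{KATSOV}; see \cite{ILIN} for the converse direction). However, most monomorphisms of semimodules are not kernels, so this notion tests against many maps that occur in no exact sequence.

If one tests only against kernels, one obtains the \emph{i-injective} semimodules. If one asks that $\Hom(-,J)$ preserve kernel--cokernel pairs, which are the short exact sequences of \cite{ABU}, one obtains the \emph{e-injective} semimodules. The latter are studied in \cite{AIKN}, with emphasis on additively idempotent semirings. Whether every semimodule embeds in a semimodule of one of these kinds is the \emph{Embedding Problem} considered by Abuhlail and Noegraha in \cite{AN}, where partial results are obtained. To our knowledge, the semirings for which the answer is positive have not been characterised.

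Our starting point is an idea of Mantovani and Messora (\cite{MM}). The category of commutative monoids is \emph{prenormal}: besides surjections and injections, it carries a second pullback-stable factorisation system, made of normal epimorphisms and maps with trivial kernel. The two notions above correspond to the two systems. For a normal monomorphism $K\to X$, the restriction map
\[
\Hom(X,J)\longrightarrow\Hom(K,J)
\]
is required to lie in the left class of the first system for i-injectivity, and in the left class of the second for e-injectivity. Since normal epimorphisms compose and are stable under pullback, e-injectivity can be checked one piece at a time. We may factorise $K\to X$, and we may replace it by a simpler map of which it is a pushout. In this way the problem reduces to normal monomorphisms whose cokernel is a group.

The answer involves the \emph{zeroid} $Z(S)$, consisting of those $s\in S$ such that $s+z=z$ for some $z$. We call $S$ \emph{preregular} if
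\[
1=2u+c\quad\text{for some } u,c\in S \text{ with } u+c\in Z(S).
\]
Taking $u=1$ gives the additively regular semirings, and taking $u=0$ gives the semirings with $Z(S)=S$. Our main result (Proposition~\ref{main}) states that $S$ is preregular if and only if every semimodule embeds in an e-injective one, and also if and only if every semimodule is a normal subobject of an i-injective one. The second condition is what `enough injectives' means for the proto-exact category of semimodules of \cite{JST}. Resolutions by e-injective semimodules need a stronger hypothesis, which we identify in Proposition~\ref{main-res}. No commutativity or finiteness is assumed. One variant, that of arbitrary embeddings into i-injective semimodules, is \emph{not} characterised here for all semirings; Section~\ref{sec-weak} contains what we can prove about it.

Several of our tools are adapted from other settings. We use characters of commutative semigroups as in \cite{HZ}, localisation at an ideal as in \cite{GABRIEL}, partial map classifiers as in topos theory, and a small object argument in the style of \cite{ET}. The obstructions of Section~\ref{sec-obs} that rely on large cardinalities follow a pattern familiar from residually large varieties (\cite{TAYLOR}). Injectivity with respect to a different class of embeddings, those of positively ordered monoids, is studied in \cite{WEHRUNG}, where separativity also plays a role.

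\section{Preliminaries}

In this section we fix our conventions and collect the facts about kernels and cokernels that we need. Semirings have $0$ and $1$, commutative addition and an absorbing zero; their multiplication need not be commutative. Semimodules are unital left semimodules, so that commutative monoids are the semimodules over $\N=\{0,1,2,\dots\}$. Throughout, $S$ is a semiring.

\begin{notation}
For elements $x,y$ of a semimodule $X$ we write:
\begin{itemize}
\item $x\le y$ if $x+z=y$ for some $z\in X$;
\item $x\pe y$ if $x\le ny$ for some integer $n\ge1$;
\item $x\asymp y$ if $x\pe y$ and $y\pe x$.
\end{itemize}
We denote by $V(X)=\{x\mid x\le0\}$ the subsemimodule of additively invertible elements. We write $\gamma\colon S\to G(S)$ for the canonical map to the ring of differences, so that $\gamma(s)=\gamma(t)$ if and only if $s+z=t+z$ for some $z$. Its kernel is the zeroid $Z(S)$, a two-sided ideal.
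\end{notation}

The relations above are compatible with sums and scalars, and are preserved by morphisms. In $S$ itself, $s\le1$ implies $xsy\le xy$ for all $x,y$; we use this without comment. A semimodule whose additive monoid is a group is the same thing as a $G(S)$-module, and it is annihilated by $Z(S)$.

A subsemimodule $K\subseteq X$ is \emph{normal}, i.e.\ a kernel, if and only if $k\in K$ and $x+k\in K$ imply $x\in K$. Normal monomorphisms are therefore closed under composition. The cokernel $X/K$ identifies $x$ and $y$ when $x+k=y+k'$ for some $k,k'\in K$. Accordingly, a surjection $f$ is a \emph{normal epimorphism} if and only if $f(x)=f(y)$ implies $x+k=y+k'$ for some $k,k'$ in the kernel of $f$. This description shows that arbitrary products of normal epimorphisms are normal epimorphisms.

\begin{proposition}[\cite{MM}]\label{prenormal}
The category of $S$-semimodules, and in particular that of commutative monoids, is prenormal. Thus normal epimorphisms are stable under pullback and form the left class of a factorisation system. In particular, they are closed under composition.
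\end{proposition}

The next fact is also known (see \cite{JST,MOZ}). We include the argument because we need the explicit description.

\begin{lemma}\label{pushout}
Let $K\subseteq X$ be normal and let $f\colon K\to N$ be a morphism. The pushout $P$ is the quotient of $N\times X$ by the equivalence relation generated by
\[
(n+f(k),x)\sim(n,k+x)\qquad(k\in K).
\]
The map $N\to P$ is a normal monomorphism with cokernel $X/K$.
\end{lemma}
\begin{proof}
The generating relation is stable under translations and scalars, so it generates a congruence, and the quotient is the pushout. Pushouts preserve cokernels. The kernel of $P\to X/K$ consists of the classes of the pairs $(n,x)$ with $x\in K$, and these come from $N$. Since $K$ is normal, the condition $x\in K$ is invariant under $\sim$. On pairs satisfying it, $n+f(x)$ is invariant too. Hence $N\to P$ is injective.
\end{proof}

\section{Enough injectives: the statements}\label{sec-statements}

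We now define the notions involved and state our two main results, followed by some first examples. The proofs are postponed to Sections~\ref{sec-constr} and~\ref{sec-obs}.

\begin{definition}
An $S$-semimodule $J$ is \emph{i-injective} if, for every normal $K\subseteq X$, the restriction map $\Hom_S(X,J)\to\Hom_S(K,J)$ is surjective. It is \emph{e-injective} if every such map is a normal epimorphism of commutative monoids.
\end{definition}

The kernel of the restriction map is always $\Hom_S(X/K,J)$, so $J$ is e-injective exactly when $\Hom_S(-,J)$ preserves short exact sequences. Explicitly, $J$ must be i-injective, and whenever $f,g\colon X\to J$ agree on $K$ there must be $h,h'\colon X\to J$ vanishing on $K$ with $f+h=g+h'$. Both classes are closed under products.

\begin{definition}
The semiring $S$ is \emph{preregular} if $1=2u+c$ for some $u,c\in S$ with $u+c\in Z(S)$. It is \emph{strongly preregular} if $1=v+j$ for some $v\in V(S)$ and $j\in Z(S)$.
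\end{definition}

A strongly preregular semiring is preregular: take $u=v$ and $c=j-v$.

\begin{proposition}\label{main}
For any semiring $S$, the following are equivalent:
\begin{enumerate}[(i)]
\item every $S$-semimodule embeds in an e-injective semimodule;
\item every $S$-semimodule admits a normal monomorphism into an i-injective semimodule;
\item $S$ is preregular.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{main-res}
For any semiring $S$, the following are equivalent:
\begin{enumerate}[(i)]
\item every $S$-semimodule admits a normal monomorphism into an e-injective semimodule;
\item $S$ is strongly preregular.
\end{enumerate}
\end{proposition}

\begin{remark}
By an \emph{e-injective resolution} of $M$ we mean a family of short exact sequences $M_n\to J_n\to M_{n+1}$, with $M_0=M$ and each $J_n$ e-injective. Condition (i) of Proposition~\ref{main-res} says precisely that every semimodule has one. Note also that both criteria are left--right symmetric.
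\end{remark}

\begin{example}\label{ex-reg}
Suppose $S$ is additively regular, so that $1=1+1+c$ for some $c$. Then $1+c\in Z(S)$, and $S$ is preregular. Rings are strongly preregular, and so are the semirings with $1\in Z(S)$. The latter include all additively idempotent semirings, as well as $\N\cup\{\infty\}$, which is not additively regular.
\end{example}

\begin{example}
Let $\Z_0$ be the ring of integers with a new zero adjoined. It is additively regular, hence preregular. Since $V(\Z_0)=0$ and $G(\Z_0)=\Z$, it is not strongly preregular.
\end{example}

\begin{example}
If $S$ is additively cancellative then $Z(S)=0$, so $S$ is preregular only if it is a ring. Thus $\N$ and $\R_{\ge0}$ are not preregular. Neither is the four-element semiring $\N/(2=4)$: here $1=2u+c$ forces $u=0$ and $c=1$, whereas the zeroid is $\{0,2\}$.
\end{example}

The table records which embeddings exist for all semimodules over these semirings. Its first row also uses Section~\ref{sec-weak}.

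\begin{center}\small
\begin{tabular}{r|c|c|c|c|c|c|}
&$\N$&$\N/(2=4)$&$\R_{\ge0}$&$\Z_0$&$\N\cup\{\infty\}$&Rings\\\hline
Into an i-injective?&No&No&Yes&Yes&Yes&Yes\\
Normal, into an i-injective?&No&No&No&Yes&Yes&Yes\\
Into an e-injective?&No&No&No&Yes&Yes&Yes\\
Normal, into an e-injective?&No&No&No&No&Yes&Yes\\\hline
\end{tabular}
\end{center}

\section{Faces and dense monomorphisms}\label{sec-faces}

In this section we split every normal monomorphism into two parts, and show that one of them can be handled over any semiring.

\begin{definition}
A subsemimodule $F\subseteq X$ is a \emph{face} if $x\le y$ and $y\in F$ imply $x\in F$. A normal subsemimodule $K\subseteq X$ is \emph{dense} if $X/K$ is a group, i.e.\ if for every $x\in X$ there is a $y\in X$ with $x+y\in K$.
\end{definition}

Faces are normal. Dense normal monomorphisms are closed under composition, direct sums and, by Lemma~\ref{pushout}, pushouts. If $K$ is dense and normal in every member of a chain of semimodules, then it is so in the union. If $K\subseteq X$ is dense and normal, then $jx\in K$ for all $j\in Z(S)$ and $x\in X$.

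\begin{proposition}\label{factor}
Every normal inclusion $K\subseteq X$ factors as $K\subseteq F\subseteq X$, where $K$ is dense and normal in $F$, and $F$ is a face of $X$.
\end{proposition}
\begin{proof}
Let $F$ be the pullback of the face $V(X/K)$ along $X\to X/K$. It is a face of $X$. By Proposition~\ref{prenormal}, the projection $F\to V(X/K)$ is a normal epimorphism. Its kernel is $K$, so $F/K$ is a group.
\end{proof}

\begin{definition}
A semimodule is \emph{densely i-injective}, respectively \emph{densely e-injective}, if it satisfies the condition defining i-injectivity, respectively e-injectivity, for all dense normal $K\subseteq X$.
\end{definition}

If $K\subseteq X$ is dense and $h\colon X\to I$ vanishes on $K$, then $h$ takes values in $V(I)$. So if $I$ is densely e-injective and $f,g\colon X\to I$ agree on $K$, then $f=g+h$ for a single $h$ vanishing on $K$.

Let now $T$ be a semiring, and let $X$ and $I$ be $T$-semimodules. A \emph{partial map} from $X$ to $I$ is a pair $(X_0,f)$, where $X_0$ is a face of $X$ and $f\colon X_0\to I$ is $T$-linear. Partial maps form a commutative monoid $\Par_T(X,I)$, with
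\[
(X_0,f)+(X_0',f')=(X_0\cap X_0',f+f')
\]
and with zero $(X,0)$. This monoid is contravariant in $X$, by taking inverse images.

\begin{lemma}\label{classifier}
There is a $T$-semimodule $\widetilde I$, containing $I$ as a face, with an isomorphism of monoids $\Hom_T(X,\widetilde I)\cong\Par_T(X,I)$ natural in $X$.
\end{lemma}
\begin{proof}
Let $\widetilde I=\Par_T(T,I)$, with the action
\[
t\cdot(U,\varphi)=\bigl(\{s\mid st\in U\},\ s\mapsto\varphi(st)\bigr).
\]
Since $U$ is a face, $st+st'\in U$ if and only if $st\in U$ and $st'\in U$. This gives distributivity in $t$, and the other axioms are immediate. The pairs with $U=T$ form a face isomorphic to $I$.

To a morphism $g\colon X\to\widetilde I$ associate the face $X_0=g^{-1}(I)$ and the restriction $f$ of $g$ to it. Observe that $t\cdot(U,\varphi)$ lies in $I$ if and only if $t\in U$, in which case it equals $\varphi(t)$. Hence
\[
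g(x)=\bigl(\{t\mid tx\in X_0\},\ t\mapsto f(tx)\bigr).
\]
Conversely, for any partial map $(X_0,f)$ this formula defines a morphism inducing $(X_0,f)$. The bijection is natural, and it is additive because $I$ is a face.
\end{proof}

Given a semiring morphism $T\to S$, the $S$-semimodule $\Hom_T(S,\widetilde I)$ therefore satisfies
\begin{equation}\label{adj}
\Hom_S\bigl(X,\Hom_T(S,\widetilde I)\bigr)\cong\Par_T(X,I).
\end{equation}
We shall only use $T=\N$ and $T=S$. In the second case $\Hom_T(S,\widetilde I)\cong\widetilde I$.

\begin{proposition}\label{i-inj}
If $I$ is a densely i-injective $T$-semimodule, then $\Hom_T(S,\widetilde I)$ is an i-injective $S$-semimodule.
\end{proposition}
\begin{proof}
Let $K\subseteq X$ be normal and let $(K_0,f)\in\Par_T(K,I)$. Put
\[
X_0=\{x\in X\mid x\le k\text{ for some }k\in K_0\}.
\]
This is a face of the $T$-semimodule $X$, in which $K_0$ is dense and normal. So $f$ extends to some $\bar f\colon X_0\to I$. If $x\in K$ and $x+y\in K_0$, then $y\in K$ by normality, and hence $x\in K_0$. Thus $X_0\cap K=K_0$, and $(X_0,\bar f)$ restricts to $(K_0,f)$.
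\end{proof}

\section{Preregular semirings}\label{sec-prereg}

This section is devoted to the consequences of preregularity. We begin with a reformulation, which is the form in which the condition will arise in Section~\ref{sec-obs}.

\begin{notation}
We denote by $\Phi(S)$ the set of those $x\in S$ such that $x\le j_1+\dots+j_m$ for some $j_1,\dots,j_m\in Z(S)$ with every $j_i\le1$. It is closed under sums and summands.
\end{notation}

\begin{lemma}\label{phi}
The semiring $S$ is preregular if and only if $1\in\Phi(S)$.
\end{lemma}
\begin{proof}
If $1=2u+c$ and $j=u+c\in Z(S)$, then $j\le1\le2j$.

Conversely, suppose that $1\le j_1+\dots+j_m$, with $j_i\in Z(S)$ and $1=r_i+j_i$. Put $\rho_0=1$, $\rho_i=r_1^2\cdots r_i^2$ and $u=\rho_m$. From $1=r_i^2+r_ij_i+j_i$ we get
\[
1=u+\sum_{i=1}^m\rho_{i-1}(r_ij_i+j_i).
\]
Since every $r_i\le1$, we have $uj_i\le\rho_ij_i$ and $2r_i^2j_i\le r_ij_i+j_i$. Therefore
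\[
2u\le\sum_i2uj_i\le\sum_i\rho_{i-1}\,2r_i^2j_i\le\sum_i\rho_{i-1}(r_ij_i+j_i)\le1 .
\]
Write $1=2u+c$. As $\gamma(r_i)=1$ for all $i$, we have $\gamma(u)=1$, and so $\gamma(u+c)=0$.
\end{proof}

For the rest of this section $S$ is preregular, and $u$ and $c$ are as in the definition. We have $\gamma(u)=1$, $\gamma(c)=-1$ and $c\le1$. Three facts will be used repeatedly.
\begin{enumerate}[(P1)]
\item\label{P1} For every $n$ there is a $w\in S$ with $\gamma(w)=1$ and $nw\le1$. Indeed, $2^ku^k=(2u)^k\le1$.
\item\label{P2} If $K\subseteq X$ is dense and normal, then $cx\le x$ and $x+cx\in K$ for all $x\in X$.
\item\label{P3} If $K\subseteq X$ is dense and normal, then every $x\in X$ satisfies $x\asymp k$ for some $k\in K$. Indeed, $j=u+c$ gives $jx\in K$ and $jx\le x\le2jx$.
\end{enumerate}

\begin{lemma}\label{cancel}
Let $a,b$ be elements of an $S$-semimodule such that $ja=jb$ for all $j\in Z(S)$, and $a+d=b+d$ for some $d\pe a$. Then $a=b$.
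\end{lemma}
\begin{proof}
Let $d\le na$. By \ref{P1} we can write $1=(n+1)w+r$ with $\gamma(w)=1$. Put $j=nw+r$, so that $1=w+j$ and $j\in Z(S)$. Since $wd\le nwa\le ja$, we have $ja=wd+e$ for some $e$. Then
\[
a=w(a+d)+e=w(b+d)+e=wb+ja=wb+jb=b.\qedhere
\]
\end{proof}

\begin{proposition}\label{sum-pushout}
Let $K\subseteq X$ be dense and normal, and let $Y$ be a subsemimodule with $X=K+Y$. Then $K\cap Y$ is dense and normal in $Y$, and the following square is a pushout.
\[
\begin{tikzcd}
K\cap Y\arrow[r,hook]\arrow[d,hook]&Y\arrow[d,hook]\\
K\arrow[r,hook]&X
\end{tikzcd}
\]
\end{proposition}
\begin{proof}
Normality is clear, and density follows from \ref{P2}. Let $f\colon K\to N$ and $g\colon Y\to N$ agree on $K\cap Y$. It suffices to show that $k+y\mapsto f(k)+g(y)$ is well defined. Suppose $k+y=k'+y'$, and put $a=f(k)+g(y)$ and $b=f(k')+g(y')$.

For $j\in Z(S)$, the elements $jy$ and $jy'$ lie in $K\cap Y$, so
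\[
ja=f(jk+jy)=f(jk'+jy')=jb.
\]
Next, $y$ and $y'$ have the same class in $X/K$, so $y+cy$ and $y'+cy$ both lie in $K\cap Y$. The element $d=g(cy)$ thus satisfies $d\le a$ and
\[
a+d=f(k+y+cy)=f(k'+y'+cy)=b+d.
\]
Lemma~\ref{cancel} gives $a=b$.
\end{proof}

We can now prove the counterpart of Proposition~\ref{i-inj} for e-injectivity.

\begin{proposition}\label{e-inj}
Let $S$ be preregular and let $T\to S$ be a semiring morphism. If $I$ is a densely e-injective $T$-semimodule, then $\Hom_T(S,\widetilde I)$ is an e-injective $S$-semimodule.
\end{proposition}
\begin{proof}
By \eqref{adj}, we must show that $\Par_T(X,I)\to\Par_T(K,I)$ is a normal epimorphism for every normal inclusion $K\subseteq X$ of $S$-semimodules. It is surjective by Proposition~\ref{i-inj}. Normal epimorphisms compose, so by Proposition~\ref{factor} we may treat faces and dense inclusions separately. Let $p=(X_0,f)$ and $p'=(X_0',f')$ have the same restriction to $K$.

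If $K$ is a face, then $(K,0)$ is a partial map on $X$ restricting to zero on $K$, and $p+(K,0)=p'+(K,0)$.

Suppose $K$ is dense. By \ref{P3}, a face of $X$ is determined by its intersection with $K$, so $X_0=X_0'$. By \ref{P2}, $K_0=K\cap X_0$ is dense and normal in the $T$-semimodule $X_0$. Hence $f=f'+h_0$, where $h_0$ factors through $X_0/K_0$. The map $X_0/K_0\to X/K$ is a morphism of groups with trivial kernel, and so it is a dense normal monomorphism of $T$-semimodules. Extending along it, we obtain a map $h\colon X\to I$ which vanishes on $K$ and agrees with $h_0$ on $X_0$. Then $p=p'+(X,h)$, and $(X,h)$ restricts to zero on $K$.
\end{proof}

\section{Construction of the embeddings}\label{sec-constr}

In this section we prove that the conditions of Propositions~\ref{main} and~\ref{main-res} are sufficient. We first need two supplies of densely e-injective objects.

If $K\subseteq X$ is a dense normal inclusion of commutative monoids, the induced map between the groups of differences is injective. Indeed, $k+x=k'+x$ and $x+y\in K$ give $k+(x+y)=k'+(x+y)$ in $K$. So $\Hom(X,\Q/\Z)\to\Hom(K,\Q/\Z)$ is a surjection of abelian groups, and $\Q/\Z$ is densely e-injective over $\N$. The monoid that Lemma~\ref{classifier} associates with it is $D=\Q/\Z\cup\{\infty\}$, with $\infty$ absorbing.

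\begin{lemma}\label{characters}
Let $M$ be an $S$-semimodule, and suppose that $a,b\in M$ have the same image under every morphism $M\to\Hom_\N(S,D)$. Then $a\asymp b$, and $a+d=b+d$ for some $d\pe a$.
\end{lemma}
\begin{proof}
Every additive map $M\to D$ is the composite of a morphism $M\to\Hom_\N(S,D)$ with evaluation at $1$. Hence no such map separates $a$ and $b$. Put $F=\{x\mid x\pe a\}$. The map equal to $0$ on $F$ and to $\infty$ elsewhere is additive, so $b\pe a$; symmetrically, $a\pe b$. Every character $F\to\Q/\Z$ extends additively to $M$ by the value $\infty$. So $a$ and $b$ coincide in the group of differences of $F$, which is the claim.
\end{proof}

For the second supply, write $Z=Z(S)$ and let $S$ act on $\Hom_S(Z,N)$ by $(s\varphi)(j)=\varphi(js)$. Define $\eta\colon N\to\Hom_S(Z,N)$ by $\eta(n)(j)=jn$, and call $N$ \emph{local} if $\eta$ is bijective.

\begin{lemma}\label{local}
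Local semimodules are densely e-injective. If $S$ is preregular, then every semimodule $M$ admits a morphism to a local semimodule which separates any two distinct elements $a,b$ satisfying $a+d=b+d$ for some $d\pe a$.
\end{lemma}
\begin{proof}
Let $N$ be local, let $K\subseteq X$ be dense and normal, and let $f\colon K\to N$ be a morphism. For $x\in X$, let $\bar f(x)$ be the unique element with $j\bar f(x)=f(jx)$ for all $j\in Z$. Then $\bar f$ is the unique morphism extending $f$. So the restriction map is an isomorphism.

Let $\lambda>|S|$ be an infinite regular cardinal. Define a chain by $N_0=M$ and $N_{\alpha+1}=\Hom_S(Z,N_\alpha)$, with transition maps $\eta$ and with colimits at limit ordinals. We claim that $N=N_\lambda$ is local. By the choice of $\lambda$, any morphism $\varphi\colon Z\to N$ lifts to a morphism $\psi\colon Z\to N_\alpha$ for some $\alpha<\lambda$. In $N_{\alpha+1}$ we have $j\psi=\eta(\psi(j))$, so the image $n\in N$ of $\psi$ satisfies $jn=\varphi(j)$ for all $j\in Z$. Similarly, if $jn=jn'$ for all $j\in Z$, these equations hold between representatives in some $N_\alpha$, and the representatives become equal in $N_{\alpha+1}$. This proves the claim.

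The hypothesis on $a$ and $b$ is preserved by morphisms, and by Lemma~\ref{cancel} each map $\eta$ keeps such a pair distinct. By transfinite induction, $a$ and $b$ remain distinct in $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}, (iii)$\implies$(i)]
Let $M\to N$ be as in Lemma~\ref{local}. By Proposition~\ref{e-inj}, both $\widetilde N$ and $\Hom_\N(S,D)$ are e-injective. By Lemmas~\ref{characters} and~\ref{local}, any two distinct elements of $M$ are separated by a morphism into one of them. Hence $M$ embeds in a product of e-injective semimodules.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}, (iii)$\implies$(ii)]
It suffices to make $M$ a normal subobject of a densely i-injective semimodule $I$. Indeed, $M\subseteq I\subseteq\widetilde I$ is then normal, and $\widetilde I$ is i-injective by Proposition~\ref{i-inj}. Fix an infinite cardinal $\lambda\ge|S|+|M|$, and call a dense normal inclusion $K\subseteq Y$ \emph{small} if $|Y|\le\lambda$. We proceed in three steps.
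\begin{enumerate}[a)]
\item Put $I_0=M$. Given $I_\alpha$, take representatives for all pairs consisting of a small inclusion $K\subseteq Y$ and a morphism $K\to I_\alpha$. Let $I_\alpha\subseteq I_{\alpha+1}$ be the pushout of the direct sum of these inclusions along the induced map to $I_\alpha$. Take unions at limit ordinals, and put $I=I_{\lambda^+}$. Then $M$ is dense and normal in $I$. Since $\lambda^+$ is regular, morphisms into $I$ extend along all small inclusions.

\item We show that every dense normal inclusion $I\subseteq P$ with $|P/I|\le\lambda$ has a retraction. The composite $M\subseteq P$ is dense and normal, so by \ref{P3} the relation $\asymp$ has at most $\lambda$ classes on $P$. From each non-empty intersection of such a class with a fibre of $P\to P/I$, choose one element. Let $Y$ be the subsemimodule generated by the chosen elements; then $|Y|\le\lambda$.

Given $x\in P$, let $y$ be the element chosen from its class and fibre, and let $y\le nx$. Take $w$ as in \ref{P1}. Then $wy\le nwx\le x$, so $x=k+wy$ for some $k\in P$. Since $\gamma(w)=1$, the elements $x$ and $wy$ have the same class in the group $P/I$. Hence $k\in I$, and we have shown that $P=I+Y$.

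By Proposition~\ref{sum-pushout}, $I\cap Y\subseteq Y$ is small and $P$ is its pushout along $I\cap Y\to I$. By a), the latter map extends to $Y$. This yields the retraction.

\item Finally, let $K\subseteq X$ be any dense normal inclusion and let $f\colon K\to I$ be a morphism. By Zorn's lemma, $f$ has a maximal extension $f'\colon K'\to I$ among those whose domain is the inverse image of a $G(S)$-submodule of $X/K$. Suppose $K'\ne X$. Adding one generator to that submodule gives a larger inverse image $K''$, in which $K'$ is dense and normal with $|K''/K'|\le\lambda$. By Lemma~\ref{pushout} and b), the pushout of $K'\subseteq K''$ along $f'$ has a retraction. So $f'$ extends to $K''$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main-res}, (ii)$\implies$(i)]
Let $1=v+j$, with $v\in V(S)$ and $j\in Z(S)$. Given $M$, embed $V(M)$ in an injective $G(S)$-module $E$, and let $I$ be the pushout of the normal inclusions $V(M)\subseteq M$ and $V(M)\subseteq E$. By Lemma~\ref{pushout}, both $M$ and $E$ are normal in $I$, and $I/E\cong M/V(M)$. The latter has no non-zero invertible elements, so $V(I)=E$.

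Let $K\subseteq X$ be dense and normal. The equation $x=jx+vx$ shows that $X=K+V(X)$, and $K\cap V(X)=V(K)$ because $K$ is normal. By Proposition~\ref{sum-pushout}, the following square of commutative monoids is a pullback.
\[
\begin{tikzcd}
\Hom_S(X,I)\arrow[r]\arrow[d]&\Hom_S(V(X),E)\arrow[d]\\
\Hom_S(K,I)\arrow[r]&\Hom_S(V(K),E)
\end{tikzcd}
\]
The right-hand map is a surjection of abelian groups, hence a normal epimorphism. By Proposition~\ref{prenormal}, so is the left-hand map. Thus $I$ is densely e-injective. By Proposition~\ref{e-inj}, $\widetilde I$ is e-injective, and $M\subseteq I\subseteq\widetilde I$ is normal.
\end{proof}

\section{Obstructions}\label{sec-obs}

We now prove that the conditions are necessary. Here $S$ is again an arbitrary semiring.

For the two statements about e-injectivity, one test object suffices. Let $X$ be free on $a,a',b$, and define
\[
\partial\colon X\to G(S),\qquad\partial(sa+ta'+rb)=\gamma(s)+\gamma(t)-\gamma(r).
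\]
Let $K$ be the kernel of $\partial$, and let $C$ be the pushout of $K\subseteq X$ along itself. By Lemma~\ref{pushout}, the elements of $C$ are classes $[x,y]$ of pairs, for the equivalence relation generated by the \emph{moves} $(x+k,y)\sim(x,k+y)$ with $k\in K$. Moves preserve both $x+y$ and $\partial x$.

Suppose that $C$ is a subsemimodule of an e-injective $J$. The maps $x\mapsto[x,0]$ and $x\mapsto[0,x]$ agree on $K$, so there are $h,h'\colon X\to J$ vanishing on $K$ with $[x,0]+h(x)=[0,x]+h'(x)$. Since $a+b$ and $a'+b$ lie in $K$, we have $h(a)=h(a')\in V(J)$, and similarly for $h'$. Hence there is an element $e\in V(J)$ with
\begin{equation}\label{shift}
[a,0]=[0,a]+e\qquad\text{and}\qquad[a',0]=[0,a']+e.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{main}, (i)$\implies$(iii)]
Embed $C$ in an e-injective semimodule. By \eqref{shift} we have $[a,a']=[a',a]$, so a finite sequence of moves leads from $(a,a')$ to $(a',a)$. For a pair $(x,y)$, let $\pi(x,y)\in S$ be the coefficient of $a$ in $x$ multiplied by the coefficient of $a'$ in $y$, in this order. Then $\pi(a,a')=1$ and $\pi(a',a)=0$. By Lemma~\ref{phi}, it suffices to show that the condition $\pi(x,y)\in\Phi(S)$ is invariant under moves between pairs with sum $a+a'$.

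Consider a move between $(x+k,y)$ and $(x,k+y)$. Write the coefficients of $a,a',b$ as $x=(s_0,t_0,r_0)$, $k=(k_1,k_2,k_3)$ and $y=(s_1,t_1,r_1)$. Then
\[
s_0+k_1+s_1=1,\qquad t_0+k_2+t_1=1,\qquad r_0+k_3+r_1=0 .
\]
Put $z=k_1+k_2+r_0+r_1$. As $\gamma(k_1+k_2)=\gamma(k_3)$, we have $z\in Z(S)$. As $r_0+r_1\le0$, we have
\[
zt_1\le k_1t_1+k_2t_1\le t_1+k_2\le1,\qquad s_0z\le s_0k_1+s_0k_2\le k_1+s_0\le1 .
\]
So $zt_1$ and $s_0z$ lie in $\Phi(S)$, and hence so do their summands $k_1t_1$ and $s_0k_2$. Now
\[
\pi(x+k,y)=s_0t_1+k_1t_1,\qquad\pi(x,k+y)=s_0t_1+s_0k_2,
\]
and each of these lies in $\Phi(S)$ if and only if $s_0t_1$ does.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main-res}, (i)$\implies$(ii)]
Let $C$ be normal in an e-injective semimodule. By \eqref{shift} and normality, $e$ lies in $C$, and then so does $-e$. Write $e=[x,y]$. Then $x+y\in V(X)$, so all coefficients of $x$ lie in $V(S)$, and $\partial x=\gamma(v)$ for some $v\in V(S)$. Applying the map $[x,y]\mapsto\partial x$ to the first equation of \eqref{shift}, we get $1=\gamma(v)$. Thus $j=1+(-v)$ lies in $Z(S)$, and $1=v+j$.
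\end{proof}

The implication (ii)$\implies$(iii) of Proposition~\ref{main} is the combination of the next two propositions. Both involve the condition
\begin{equation}\label{neg}
\gamma(c)=-1\quad\text{for some }c\in S\text{ with }c\pe1 .
\end{equation}

\begin{proposition}\label{obs-order}
If every $S$-semimodule admits a normal monomorphism into an i-injective semimodule, then \eqref{neg} holds.
\end{proposition}
\begin{proof}
Suppose \eqref{neg} fails. Put $S_1=\{s\in S\mid s\pe1\}$, and let $G_1$ be the subgroup of $G(S)$ generated by $\gamma(S_1)$, preordered by the cone $\gamma(S_1)$. Then $1$ is an order unit and $-1$ is not in the cone. Every non-zero partially ordered abelian group with an order unit has a state (\cite[Chapter~4]{GOODEARL}). Applying this to the partially ordered quotient of $G_1$, we obtain an additive map $\tau\colon G_1\to\R$ with $\tau(1)=1$ and $\tau\gamma(S_1)\subseteq\R_{\ge0}$.

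Let $Q=\{p\mu+q\varepsilon\mid p>0,\text{ or }p=0\le q\}\cup\{\infty\}$, where $p,q$ are real, $\mu,\varepsilon$ are independent symbols and $\infty$ is absorbing. Put $M=\Hom_\N(S,Q)$. Let $M$ be normal in an i-injective $J$, and choose a cardinal $\kappa>|J|$.

Let $\Lambda$ be the free abelian group on the ordered basis
\[
\varepsilon<\delta_0<\delta_1<\dots<\delta_\alpha<\dots<\mu\qquad(\alpha<\kappa).
\]
Order $\Lambda$ and $\R\otimes\Lambda$ by the sign of the coefficient of the largest basis element that occurs, and denote positive cones by a subscript $+$. Put $X=S\otimes_\N\Lambda_+$. Let $K$ be the kernel of the map from $X$ to the free $G(S)$-module on the $\delta_\alpha$ which applies $\gamma$ and discards $\varepsilon$ and $\mu$.

Send $(s,\ell)\in S\times\Lambda_+$ to $\tau\gamma(s)\ell$ if $s\in S_1$, to $0$ if $\ell=0$, and to $\infty$ otherwise. This is biadditive, because $S_1$ is closed under sums and summands and $V(\Lambda_+)=0$. It thus induces an additive map $\varphi\colon X\to(\R\otimes\Lambda)_+\cup\{\infty\}$. Let $k=\sum s_i\otimes\ell_i\in K$, with all $\ell_i\neq0$. Either $\varphi(k)=\infty$, or all $s_i$ lie in $S_1$. In the second case, the coefficient of $\delta_\alpha$ in $\varphi(k)$ is obtained by applying $\tau$ to a combination of the $\gamma(s_i)$ which vanishes by the definition of $K$. So $\varphi(K)\subseteq Q$. We obtain a morphism $K\to M$, sending $k$ to $s\mapsto\varphi(sk)$, and it extends to some $g\colon X\to J$.

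Write $\langle\ell\rangle=g(1\otimes\ell)$. By the choice of $\kappa$, there are $\alpha<\beta$ with $\langle\delta_\alpha\rangle=\langle\delta_\beta\rangle$. The elements $\nu=\delta_\beta-\delta_\alpha-\varepsilon$ and $\mu-\delta_\beta$ lie in $\Lambda_+$, and
\[
\langle\mu\rangle=\langle\mu-\delta_\beta\rangle+\langle\delta_\alpha\rangle+\langle\varepsilon\rangle+\langle\nu\rangle=\langle\mu\rangle+\langle\varepsilon\rangle+\langle\nu\rangle .
\]
Now $\langle\mu\rangle$ and $\langle\varepsilon\rangle$ lie in $M$, so $\langle\nu\rangle\in M$ by normality. Evaluating at $1\in S$ gives $\mu=\mu+\varepsilon+q$ for some $q\in Q$, which is impossible.
\end{proof}

\begin{lemma}\label{cross}
Assume \eqref{neg}. If $s\le1$, $t+r=1$ and $\gamma(s)=\gamma(t)$, then $sr\in\Phi(S)$.
\end{lemma}
\begin{proof}
By repeatedly inserting $1=t+r$ between the two factors of $t^lr^{l'}$, we obtain, without any commutativity,
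\begin{equation}\label{binom}
1=\sum_{l=0}^m\binom ml t^lr^{m-l}\qquad\text{for all }m\ge0 .
\end{equation}
Let $c\le n\cdot1$ with $n\ge1$, and take $m=n+1$. For $0<l<m$, the element $(1+c)t^lr^{m-l}$ lies in $Z(S)$. It is $\le1$, because $\binom ml\ge n+1$. Hence $t^lr^{m-l}\in\Phi(S)$. Likewise, $(s+ct)r^m$ lies in $Z(S)$, and
\[
(s+ct)r^m\le r^m+mtr^{m-1}\le1,
\]
so $sr^m\in\Phi(S)$. Finally, apply \eqref{binom} with exponent $m-1$, and multiply by $s$ on the left and by $r$ on the right. This expresses $sr$ as the sum of $sr^m$ and of elements $st^lr^{m-l}\le t^lr^{m-l}$ with $0<l<m$.
\end{proof}

\begin{proposition}\label{obs-match}
Assume \eqref{neg}. If every $S$-semimodule embeds in an i-injective semimodule, then $S$ is preregular.
\end{proposition}
\begin{proof}
Up to isomorphism, there is only a set of semimodules with at most $|S|+\aleph_0$ elements. So there is an infinite cardinal $\kappa$ such that each of them embeds in an i-injective semimodule with fewer than $\kappa$ elements. Let $X$ be free on elements $x_i,y_i$ for $i<\kappa$, and consider the normal subsemimodule
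\[
K=\Bigl\{\textstyle\sum_i(s_ix_i+t_iy_i)\ \Big|\ \gamma(\sum_is_i)=\gamma(\sum_it_i)\Bigr\}.
\]
Permutations $\sigma$ of $\kappa$ act on $K$ through the indices. The relations
\begin{equation}\label{perm}
k'+k''\sim k'+\sigma k''\qquad(k',k''\in K)
\end{equation}
are stable under translations and scalars, so the equivalence relation they generate is a congruence. Let $N$ be the quotient. Every class has a representative whose indices are finite ordinals, so $|N|\le|S|+\aleph_0$. Embed $N$ in an i-injective $J$ with $|J|<\kappa$, and extend $K\to J$ to $X$. Two distinct generators $y_p$ and $y_q$ must have the same image. Hence $x_p+y_p$ and $x_p+y_q$ are equal in $N$.

The relations \eqref{perm} preserve $\sum s_i$ and $\sum t_i$, which for our two elements are both $1$. Call an element of $K$ \emph{matched} if $s_it_l\in\Phi(S)$ whenever $i\ne l$. This property is invariant under permutations. Suppose that $k=k'+k''$, with $k',k''\in K$, and that both sums of coefficients of $k$ equal $1$. Denote the corresponding sums for $k'$ and $k''$ by $s',t'$ and $s'',t''$. By Lemma~\ref{cross}, $s't''$ and $s''t'$ lie in $\Phi(S)$, and so do their summands $s_i't_l''$ and $s_i''t_l'$. It follows that $k$ is matched if and only if both $k'$ and $k''$ are. Being matched is therefore preserved along any chain of relations \eqref{perm} starting at $x_p+y_p$.

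Since $x_p+y_p$ is matched, so is $x_p+y_q$. This says that $1\in\Phi(S)$, and Lemma~\ref{phi} applies.
\end{proof}

This completes the proofs of Propositions~\ref{main} and~\ref{main-res}.

\section{A weaker property: embeddings into i-injective semimodules}\label{sec-weak}

In this section we ask only that every semimodule embed in an i-injective one, with no normality requirement. By Proposition~\ref{main}, this holds over preregular semirings. The converse holds for a class of semirings that includes the finite ones.

\begin{proposition}
Suppose that $S$ satisfies \eqref{neg}, as is the case whenever the additive submonoid generated by $1$ is finite. Then every $S$-semimodule embeds in an i-injective semimodule if and only if $S$ is preregular.
\end{proposition}
\begin{proof}
Combine Propositions~\ref{main} and~\ref{obs-match}. If $1$ generates a finite submonoid, then $n\cdot1$ is additively idempotent for some $n\ge1$, and $c=(n-1)\cdot1$ satisfies \eqref{neg}.
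\end{proof}

Recall that a commutative monoid is \emph{separative} if $2a=a+b=2b$ implies $a=b$. In a separative monoid, each class of $\asymp$ is a cancellative semigroup (\cite{HZ}; see also \cite[Section~4.3]{CP}).

\begin{proposition}\label{separative}
Over any semiring, every additively separative semimodule embeds in an i-injective semimodule. Conversely, every i-injective commutative monoid is separative. Hence a commutative monoid embeds in an i-injective one if and only if it is separative.
\end{proposition}
\begin{proof}
By Proposition~\ref{i-inj}, $\Hom_\N(S,D)$ is i-injective. Suppose that no morphism into it separates $a$ and $b$. By Lemma~\ref{characters}, $a+(a+d)=b+(a+d)$ with $a\asymp b\asymp a+d$. In a separative semimodule this gives $a=b$, and the first claim follows.

Now let $J$ be an i-injective commutative monoid, and let $2a=a+b=2b$ in $J$. Take $K\subseteq X$ as in the proof of Proposition~\ref{obs-match}, with $S=\N$ and an infinite $\kappa>|J|$. Define $K\to J$ by sending $x_i+y_i$ to $a$, sending $x_i+y_l$ to $b$ for $i\neq l$, and sending any element with $\sum s_i=n\ne1$ to $na$. This is additive, because every sum of $n\ge2$ terms from $\{a,b\}$ equals $na$. An extension to $X$ identifies two distinct generators $y_p$ and $y_q$, and so $a=b$.
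\end{proof}

\begin{remark}
If $2$ is invertible in $S$, every semimodule is separative. So all $\R_{\ge0}$-semimodules embed in i-injective ones, although $\R_{\ge0}$ is not preregular. The property considered in this section is thus strictly weaker than those of Proposition~\ref{main}. We do not have a criterion for it that covers every semiring.
\end{remark}

\section{Examples}
\renewcommand*{\thesubsection}{\thesection.\alph{subsection}}

\subsection{Commutative monoids}
Over $\N$ the failure of e-injectivity is complete: every e-injective commutative monoid $J$ is trivial. Given $m\in J$, the two maps $\N^2\to J$ sending $(p,q)$ to $pm$ and to $qm$ agree on the diagonal, which is dense and normal. They therefore differ by a map with values in $V(J)$, and $m$ is invertible. So $J$ is a group. Extending $n\mapsto nm$ along the normal inclusion $\N\subseteq\N\cup\{\infty\}$ gives an element $e$ with $m+e=e$, and hence $m=0$. By contrast, Proposition~\ref{separative} provides many i-injective commutative monoids.

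\subsection{A preregular semiring of a new kind}
Preregularity goes beyond combinations of the cases in Example~\ref{ex-reg}. Fix a transcendental number $\theta$ with $\frac12<\theta<1$. Let $T$ be the semiring of non-negative elements of $\Z[\theta]\subseteq\R$, and let $\epsilon\colon T\to\Z$ be given by $\theta\mapsto0$. Let $S$ be the disjoint union of $T$ and a copy $\{\bar n\mid n\in\Z\}$ of the ring of integers, made into a commutative semiring by
\[
t+\bar n=\overline{\epsilon(t)+n},\qquad t\cdot\bar n=\overline{\epsilon(t)n}\quad(t\ne0),\qquad0\cdot\bar n=0 .
\]
Then $G(S)=\Z$, and $\gamma$ restricts to $\epsilon$ on $T$. The elements $u=1-\theta$ and $c=2\theta-1$ of $T$ satisfy $1=2u+c$ and $u+c=\theta\in Z(S)$. So $S$ is preregular, and all its semimodules embed in e-injective ones.

On the other hand, every summand of $1$ lies in $T$, and the only additively regular element of $T$ is $0$. Since $1\notin Z(S)$, the element $1$ is not the sum of an additively regular element and an element of the zeroid. In particular, $S$ is neither additively regular nor strongly preregular.

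\phantomsection
\end{document}
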